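\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{A short proof of the tiny squares theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Why does the square of a monomial ideal $I\subset K[x,y]$ with at least six minimal generators need at least nine? Eliahou, Herzog and Mohammadi Saem obtained this sharp bound through a long case analysis. We derive it by applying the pigeonhole principle three times, with no case distinction beyond a symmetry.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field, and write $\mu(I)$ for the minimal number of generators of a monomial ideal $I\subset K[x,y]$. Does a large $\mu(I)$ force a large $\mu(I^2)$? Eliahou, Herzog and Mohammadi Saem \cite{EHS} showed that it does not, and they found the exact minimum of $\mu(I^2)$. Their answer has two parts.

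\begin{Theorem}\label{existence}
Each integer $m\ge 5$ occurs as $\mu(I)$ for some monomial ideal $I\subset K[x,y]$ with $\mu(I^2)=9$.
\end{Theorem}

\begin{Theorem}\label{bound}
Every monomial ideal $I\subset K[x,y]$ with $\mu(I)\ge 6$ satisfies $\mu(I^2)\ge 9$.
\end{Theorem}

Theorem~\ref{existence} was simplified and extended by Gasanova \cite{G}, and further constructions appear in \cite{AK,AK2,AN}. For Theorem~\ref{bound}, which is the harder part, the only proof we know of is the original one in \cite[Section~6]{EHS}. It splits into cases on three levels and ends in nine subcases.

The contribution of this note is a short proof of Theorem~\ref{bound}, given in Section~\ref{optimality}. It keeps the ordering of pairs of generators introduced in \cite{EHS}, as well as the device of multiplying two divisibility relations, used in Case (2.2.2) there. Two observations make the cases unnecessary. First, if $\mu(I^2)\le 8$, then up to symmetry both relations are forced from the outset, each by one use of the pigeonhole principle. Second, their product yields $\mu(I^2)\ge\mu(I)+3$, which also explains why the threshold is six. So that the whole result is proved here, Section~\ref{construction} verifies Theorem~\ref{existence} in a few lines using Gasanova's ideals; no novelty is claimed for that part. The proofs do not rely on any result of the cited papers.

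\smallskip
We fix some notation. For a monomial ideal $J$, let $\G(J)$ be the set of monomials of $J$ having no proper divisor in $J$. This set has $\mu(J)$ elements, and every monomial of $J$ is a multiple of one of them. The exponents of $x$ and $y$ in a monomial $u$ are written $\deg_x u$ and $\deg_y u$.

\section{Preliminaries}\label{preliminaries}

Let $\G(I)=\{u_1,\dots,u_m\}$. No $u_i$ divides another, so we can number them in such a way that $\deg_x u_i$ strictly decreases and $\deg_y u_i$ strictly increases with $i$. Following \cite{EHS}, order the set
$$
V=\{(i,j)\mid 1\le i\le j\le m\}
$$
componentwise, and put $f(i,j)=u_iu_j$. Then $\G(I^2)\subseteq f(V)$, and
\begin{equation}\label{monotone}
v<v' \ \Longrightarrow\ \deg_x f(v)>\deg_x f(v') \ \text{ and }\ \deg_y f(v)<\deg_y f(v').
\end{equation}
Two pairs $(i,j),(r,s)\in V$ are incomparable exactly when $r<i\le j<s$ or $i<r\le s<j$. In that situation we call them \emph{nested}. By \eqref{monotone},
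\begin{equation}\label{nested}
f(w) \text{ properly divides } f(v) \ \Longrightarrow\ v \text{ and } w \text{ are nested}.
\end{equation}

The \emph{steps} of a chain $v_1<\dots<v_n$ in $V$ are the relations $v_k<v_{k+1}$. We say that $w\in V$ \emph{covers} such a step if $f(w)$ belongs to $\G(I^2)$ and properly divides both $f(v_k)$ and $f(v_{k+1})$. Then $w$ is nested with both $v_k$ and $v_{k+1}$, and neither $f(v_k)$ nor $f(v_{k+1})$ belongs to $\G(I^2)$.

Our only tool combines the pigeonhole principle with the idea of \cite[Lemma~2.3]{EHS}.

\begin{Lemma}\label{pigeonhole}
A chain in $V$ with more than $\mu(I^2)$ terms has a covered step.
\end{Lemma}

\begin{proof}
Let the chain be $v_1<\dots<v_n$. Since $n>\mu(I^2)$, some $f(w)\in\G(I^2)$ divides both $f(v_k)$ and $f(v_l)$ for some $k<l$. By \eqref{monotone},
\begin{align*}
\deg_x f(w)&\le \deg_x f(v_l)\le \deg_x f(v_{k+1})<\deg_x f(v_k),\\
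\deg_y f(w)&\le \deg_y f(v_k)<\deg_y f(v_{k+1}).
\end{align*}
Hence $f(w)$ properly divides $f(v_k)$ and $f(v_{k+1})$.
\end{proof}

\section{A construction}\label{construction}

The following ideals, which prove Theorem~\ref{existence}, come from \cite[Section~2 and Remark~3.6]{G}. The identity $J^2=P^8$ below is a special case of one used in the proof of \cite[Theorem~2.1]{AK}.

\begin{Proposition}
Let $m\ge5$ and $t=m-4$. Put
$$
J=(x^{4t},\,x^{3t}y^t,\,x^ty^{3t},\,y^{4t}),\qquad I=J+x^{2t}y^{2t}(x,y)^{t-1}.
$$
Then $I$ has $m$ minimal generators and $I^2$ has nine.
\end{Proposition}

\begin{proof}
The ideal $I$ is generated by the $t+4$ monomials
$$
x^{4t},\quad x^{3t}y^t,\quad x^{3t-1}y^{2t},\ \dots,\ x^{2t}y^{3t-1},\quad x^ty^{3t},\quad y^{4t}.
$$
Along this list $\deg_x$ strictly decreases and $\deg_y$ strictly increases, so $\mu(I)=m$. Let $P=(x^t,y^t)$, so that $J\subseteq I\subseteq P^4$. The sums of two elements of $\{0,1,3,4\}$ are $0,1,\dots,8$, whence $J^2=P^8$. Therefore $I^2=P^8$, which has nine minimal generators.
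\end{proof}

\section{Optimality}\label{optimality}

We return to an arbitrary monomial ideal $I\subset K[x,y]$, with the notation of Section~\ref{preliminaries}. Theorem~\ref{bound} is the case $m\ge6$ of the next statement.

\begin{Theorem}\label{main}
If $\mu(I)=m\ge5$, then $\mu(I^2)\ge\min\{9,\,m+3\}$.
\end{Theorem}

\begin{proof}
Suppose that $\mu(I^2)\le8$. By Lemma~\ref{pigeonhole}, each of the following two chains of nine terms has a covered step:
\begin{multline}\tag{A}\label{A}
(1,1)<(1,2)<(1,3)<(2,3)<(2,m-1)\\
<(m-2,m-1)<(m-2,m)<(m-1,m)<(m,m),
\end{multline}
\begin{multline}\tag{B}\label{B}
(1,1)<(1,2)<(1,3)<(1,m-1)<(1,m)\\
<(2,m)<(m-2,m)<(m-1,m)<(m,m).
\end{multline}
Exchanging $x$ and $y$ reverses the numbering of the $u_i$. It thus replaces $(i,j)$ by $(m+1-j,m+1-i)$, which maps each of these chains onto itself in reverse order. Note also that no pair is nested with $(1,2)$, and that only $(2,2)$ is nested with $(1,3)$. In particular, a step involving $(1,2)$ is never covered.

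\smallskip
\textbf{The first chain.} We claim that
\begin{equation}\label{first}
u_1u_m\in\G(I^2)\qquad\text{and}\qquad u_1u_m\mid u_2u_{m-1}.
\end{equation}
The claim is invariant under the exchange of $x$ and $y$, so we may assume that one of the first four steps of \eqref{A} is covered. It is not $(1,3)<(2,3)$, because $(2,2)$ is not nested with $(2,3)$. So it is $(2,3)<(2,m-1)$. A pair nested with $(2,3)$ has the form $(1,s)$, and such a pair is nested with $(2,m-1)$ only if $s=m$. Thus the covering pair is $(1,m)$, which proves \eqref{first}.

\smallskip
\textbf{The second chain.} Exchanging $x$ and $y$ if necessary, which preserves \eqref{first}, we may assume that one of the first four steps of \eqref{B} is covered. It is not $(1,m-1)<(1,m)$, because $u_1u_m\in\G(I^2)$. So it is $(1,3)<(1,m-1)$, and the covering pair is $(2,2)$. Hence
\begin{equation}\label{second}
u_2^2\mid u_1u_{m-1}.
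\end{equation}

\smallskip
\textbf{The third chain.} Multiplying the divisibility relations in \eqref{first} and \eqref{second} and cancelling $u_1u_2$, we get $u_2u_m\mid u_{m-1}^2$. Consequently, for $i\ge3$ and $r,s\le m-1$,
$$
\deg_x(u_iu_m)<\deg_x(u_2u_m)\le\deg_x(u_{m-1}^2)\le\deg_x(u_ru_s),
$$
so $u_ru_s$ does not divide $u_iu_m$. Every pair $(r,s)$ nested with $(i,m)$ has $r,s\le m-1$. By \eqref{nested}, it follows that $u_iu_m\in\G(I^2)$ for all $i\ge3$, and by \eqref{first} the same holds for $i=1$. Therefore the chain
$$
(1,1)<(1,2)<(1,3)<(1,m)<(2,m)<(3,m)<\dots<(m,m)
$$
has no covered step, since each step involves $(1,2)$ or a pair $(i,m)$ with $i\ne2$. This chain has $m+3$ terms, so $\mu(I^2)\ge m+3$ by Lemma~\ref{pigeonhole}.
\end{proof}

\medskip
The same method shows that the minimum of $\mu(I^2)$ is $1,3,5,7,8$ for $m=1,2,3,4,5$ respectively, as stated without proof in \cite{EHS}. The case $m=1$ is trivial. For $m=2,3,4$, take the chains
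\begin{gather*}
(1,1)<(1,2)<(2,2),\\
(1,1)<(1,2)<(1,3)<(2,3)<(3,3),\\
(1,1)<(1,2)<(1,3)<(2,3)<(2,4)<(3,4)<(4,4).
\end{gather*}
Up to the exchange of $x$ and $y$, each step either involves $(1,2)$ or is $(1,3)<(2,3)$, so none is covered. Hence $\mu(I^2)\ge2m-1$, with equality for $I=(x,y)^{m-1}$. For $m=5$, Theorem~\ref{main} gives $\mu(I^2)\ge8$. This is attained by $I=(x^6,x^4y^2,x^3y^4,x^2y^5,y^6)$, whose square is
$$
(x^{12},\,x^{10}y^2,\,x^8y^4,\,x^6y^6,\,x^4y^8,\,x^3y^{10},\,x^2y^{11},\,y^{12}).
$$

\medskip
We end with a question. Abdolmaleki and Kumashiro asked whether $\mu(I^n)\ge(n+1)^2$ once $\mu(I)$ is large enough \cite[Question~2.8(b)]{AK}. Lemma~\ref{pigeonhole} holds for $I^n$ with the same proof, if pairs are replaced by nondecreasing $n$-tuples. Can suitable chains give this bound for $n\ge3$?

\end{document}
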